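\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Trim}{Trim}

\title{A Short Proof of Polynomial-Time Approximability\\ for Constrained Reinforcement Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of McMahan's theorem that Markov decision processes with a fixed number of shortly recursive constraints and polynomially bounded costs admit a polynomial-time $(0,\epsilon)$-additive bicriteria approximation. The original proof adds budgets to the states and actions and analyzes two layers of rounding. Ours keeps lists of actual policies and, among those whose costs share a grid cell, deletes all but the most valuable. The whole error analysis is then one short lemma. The hypotheses and the guarantee are unchanged, and for $m$ constraints the running time's dependence on $\epsilon$ improves from $\epsilon^{-3m}$ to $\epsilon^{-2m}$.
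\end{abstract}

\section{Introduction}

In Constrained Reinforcement Learning (CRL), an agent maximizes reward while limiting its use of resources or its exposure to risk. A limit may be imposed in expectation, with high probability, or almost surely, and one task may involve several kinds. McMahan~\cite{source} unified these through \emph{shortly recursive} (SR) cost criteria.

Formally, a \emph{Constrained Markov Decision Process} (CMDP) asks for a policy $\pi$ of largest value $V^\pi$ whose cost vector satisfies $C^\pi\le B$. The main theorem of~\cite{source} says that, for SR criteria, the optimal value can be reached in polynomial time if each budget may be exceeded by $\epsilon$. Its proof constructs two budget-augmented processes with exponentially many actions. This prompts our question:
\begin{quote}
Can the theorem be proved directly on the original process?
\end{quote}

\paragraph{Hardness.} Some violation must be allowed unless $P=NP$. For deterministic policies, one constraint already encodes the knapsack problem, and two make feasibility NP-hard~\cite{anytime}. The obstacle appears within a single Bellman update, where a continuation must be chosen for every successor state and all these choices draw on the same budget.

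\paragraph{Past Work.} The proof in~\cite{source} builds on the single-constraint scheme of~\cite{det}, and it is the only proof we know for general SR criteria. There, the agent promises a budget to each successor state. An inner dynamic program chooses the promises, both the promises and their partial aggregates are rounded, and the feasibility test is loosened to compensate. One must then show that the inner program is correct, that good policies remain admissible, and that admissible policies nearly keep their promises. Six lemmas along this route each have their own induction.

\paragraph{Our Contributions.} We prove the same guarantee for every SR criterion, using a simpler and faster algorithm (Theorem~\ref{thm:main}). The proof has no auxiliary process, artificial budget, or rounded cost, and it invokes no outside result. It also does not need the criterion's aggregation function to be monotone or associative.

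\paragraph{Our Techniques.} We assemble policies backward in time, attaching one successor's continuation at a time, and shorten the lists by deletion alone. Every stored cost is therefore exact, so no promise has to be verified. It remains to show that deletion loses little: each round moves the cost by at most one grid width and loses no value.

\subsection{Related Work}

\paragraph{Approximation Schemes.} Our ingredients are classical. Trimming the lists of a dynamic program goes back to Ibarra and Kim~\cite{ik} and was systematized by Woeginger~\cite{woeginger}. Keeping one solution per grid cell also underlies the approximate Pareto sets of Papadimitriou and Yannakakis~\cite{py}. Processing successors one at a time is taken from~\cite{khonji,det,source}, and it resembles incremental pruning for partially observable processes~\cite{clz}. What we add is the observation that the SR axioms let trimming replace all the remaining machinery.

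\paragraph{Multi-Objective MDPs.} Backward induction on sets of value vectors is due to White~\cite{white}. Mandow et al.~\cite{mandow} keep these sets small by rounding, but their update enumerates the full product of the successors' sets. Gan and Mandal~\cite{gm} approximate convex value sets on a grid to compute stochastic policies under a constraint on every subprocess. These works treat expected returns.

\section{Constraints}\label{sec:constraints}

\paragraph{Processes.} We use the tabular model of~\cite{source}, with horizon $H$, states $[S]=\{1,\dots,S\}$, and initial state $s_0$. At time $h$ and state $s$ there is a nonempty set $\mA_h(s)$ of at most $A$ actions. Action $a$ earns expected reward $r_h(s,a)\in\R$, costs $c_h(s,a)\in\R^m$, and leads to state $t$ with probability $P_h(t\mid s,a)$. We abbreviate this probability to $p_t$ when $(h,s,a)$ is clear.

All norms are infinity norms, and vectors are compared coordinatewise. A map is \emph{short} if it is $1$-Lipschitz. All immediate costs lie between vectors $c_{\min}\le 0\le c_{\max}$ (see Remark~\ref{rem:time}), and we put $\Delta=\norm{c_{\max}-c_{\min}}$.

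\paragraph{Policies.} A deterministic, history-dependent policy \emph{from $(h,s)$} is a tuple $\pi=(a,\pi_1,\dots,\pi_S)$. It plays $a\in\mA_h(s)$ and, if the next state is $t$, continues with the policy $\pi_t$ from $(h+1,t)$. Its value is
\[
V^\pi=r_h(s,a)+\sum_{t=1}^S p_tV^{\pi_t}.
\]
At time $H+1$ there is only the empty policy, whose value and cost are $0$.

\paragraph{SR Criteria.} The cost obeys a similar recursion, with a general aggregate in place of the weighted sum.

\begin{definition}[SR~\cite{source}]\label{def:sr}
Let $f:\R^m\times\R^m\to\R^m$ be associative, non-decreasing, and short in each argument separately, with identity element $0$. Let $g$ be $[0,1]$-valued with $g(0)=0$. For each $(h,s,a)$, put $F_0=0$ and
\[
F_t(y_1,\dots,y_t)=f\big(F_{t-1}(y_1,\dots,y_{t-1}),\,g(p_t)y_t\big).
\]
A criterion is \emph{SR} if, for some such $f$ and $g$, every $F_S$ is short and every policy $\pi=(a,\pi_1,\dots,\pi_S)$ from $(h,s)$ has cost
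\begin{equation}\tag{SR}\label{eq:sr}
C^\pi=c_h(s,a)+F_S(C^{\pi_1},\dots,C^{\pi_S}).
\end{equation}
\end{definition}

For example, expected cost has $f(x,y)=x+y$ and $g(p)=p$. Appendix~\ref{app:ext} covers almost-sure and chance constraints. As in~\cite{source}, the SR definition concerns deterministic policies and costs; the same appendix treats the stochastic variants of these classical criteria.

\begin{definition}[Bicriteria]\label{def:bi}
Given $B\in\R^m$, let $V^*$ be the largest value of a policy from $(1,s_0)$ with $C^\pi\le B$, or $-\infty$ if there is none. A \emph{$(0,\epsilon)$-bicriteria} algorithm either returns a policy with $V^\pi\ge V^*$ and $C^\pi\le B+\epsilon$, or correctly declares that $V^*=-\infty$.
\end{definition}

\paragraph{Computation.} Following~\cite{source}, we regard $m$ as fixed and charge unit time for arithmetic, rounding, and evaluating $f$ and $g$.

\section{Trimming}\label{sec:trim}

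In this section, we describe the algorithm and its two invariants.

\paragraph{Outcomes.} The \emph{outcome} of $\pi$ is the cost--value pair $z(\pi)=(C^\pi,V^\pi)$. For fixed $(h,s,a)$, define the operation that attaches successor $t$ by
\[
(x,u)\oplus_t(y,v)=\big(f(x,g(p_t)y),\;u+p_tv\big).
\]
Evaluating from left to right, the value and cost recursions together read
\begin{equation}\tag{OUT}\label{eq:out}
z(\pi)=\big(c_h(s,a),r_h(s,a)\big)+\big((0,0)\oplus_1z(\pi_1)\oplus_2\cdots\oplus_Sz(\pi_S)\big).
\end{equation}

\paragraph{Deletion.} There are too many outcomes to list, so we let one pair stand in for others of similar cost and no greater value.

\begin{definition}[Covering and Trimming]
A pair $(x',v')$ \emph{$\delta$-covers} $(x,v)$ if $\norm{x'-x}\le\delta$ and $v'\ge v$. Given $\ell>0$ and a finite set $Z$ of pairs, group the pairs $(x,v)\in Z$ by their \emph{cell} $\lfloor x/\ell\rfloor\in\mathbb{Z}^m$. The set $\Trim Z$ consists of one pair of largest value from each group.
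\end{definition}

Every pair in $Z$ is $\ell$-covered by the survivor of its cell. The triangle inequality thus gives
\begin{equation}\tag{TRIM}\label{eq:trim}
Z\text{ contains a $\delta$-cover of }z
\quad\Longrightarrow\quad
\Trim Z\text{ contains a $(\delta+\ell)$-cover of }z.
\end{equation}
Algorithm~\ref{alg:main} evaluates \eqref{eq:out} on lists and trims after each operation. We call the pairs passed to $\Trim$ \emph{candidates}.

\begin{algorithm}[ht]
\caption{Trimmed Backward Induction}\label{alg:main}
\begin{algorithmic}[1]
\State $\ell\gets\epsilon/(H(S+1))$, and $L_{H+1}(s)\gets\{(0,0)\}$ for all $s\in[S]$
\For{$h\gets H$ down to $1$, and each $s\in[S]$}
  \For{$a\in\mA_h(s)$}
    \State $K^a_0\gets\{(0,0)\}$
    \For{$t\gets1$ to $S$}
      \State $K^a_t\gets\Trim\{w\oplus_tz: w\in K^a_{t-1},\ z\in L_{h+1}(t)\}$\label{ln:attach}
    \EndFor
  \EndFor
  \State $L_h(s)\gets\Trim\{(c_h(s,a),r_h(s,a))+w: a\in\mA_h(s),\ w\in K^a_S\}$\label{ln:act}
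\EndFor
\State \Return the policy of a most valuable pair in $L_1(s_0)$ with cost at most $B+\epsilon$, or ``Infeasible'' if there is no such pair
\end{algorithmic}
\end{algorithm}

Because trimming only deletes, each listed pair does come with a policy.

\begin{lemma}[Exactness]\label{lem:exact}
Each candidate in line~\ref{ln:attach} equals $(0,0)\oplus_1z_1\oplus_2\cdots\oplus_tz_t$ for some $z_i\in L_{h+1}(i)$. Each candidate in line~\ref{ln:act} is the outcome of a policy from $(h,s)$.
\end{lemma}

\begin{remark}[Deployment]
Store with each pair the action and pointers to the pairs that produced it. To execute a pair of $L_h(s)$, play its action, observe the next state $t$, and follow $O(S)$ pointers to the pair $z_t\in L_{h+1}(t)$ used to build it. Then continue from $z_t$.
\end{remark}

Conversely, every policy has a good substitute in the list.

\begin{lemma}[Covering]\label{lem:cover}
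For every $h\in[H+1]$, $s\in[S]$, and policy $\pi$ from $(h,s)$, the list $L_h(s)$ contains an $(H+1-h)(S+1)\ell$-cover of $z(\pi)$.
\end{lemma}

The order of the argument matters. We first replace all $S$ continuations of $\pi$ at once, so that shortness of $F_S$ charges their error only once. We then hold these replacements fixed while passing through the $S+1$ trimming rounds.

\section{Bicriteria}\label{sec:bi}

Applying Lemma~\ref{lem:cover} to an optimal policy and counting cells gives the main result.

\begin{theorem}[Bicriteria]\label{thm:main}
For every CMDP with an SR criterion and every $\epsilon>0$, Algorithm~\ref{alg:main} is a $(0,\epsilon)$-bicriteria algorithm. Its running time is
\[
O\big(HS^2A+H^{4m+1}S^{2m+2}A\,\Delta^{2m}/\epsilon^{2m}\big),
\]
which is polynomial in the input size and $1/\epsilon$ when the costs are polynomially bounded.
\end{theorem}

\begin{remark}[Running Time]\label{rem:time}
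The bound in~\cite{source} is $O(H^{6m+1}S^{4m+2}A\Delta^{3m}/\epsilon^{3m})$. With $X=H^2S\Delta/\epsilon$, it reads $O(HS^{m+2}AX^{3m})$, while ours reads $O(HS^2A(1+X^{2m}))$. Ours is smaller by a factor of order $(SX)^m$ when $X\ge1$, and otherwise it is just the size of the transition table.

The convention $c_{\min}\le0\le c_{\max}$ is implicit in~\cite{source}, whose analysis places every artificial budget, including the terminal budget $0$, in $[Hc_{\min},Hc_{\max}]$. Appendix~\ref{app:ext} removes it for the classical criteria.
\end{remark}

\section{Conclusion}

Bicriteria approximability of SR constraints follows from evaluating the policy recursion on trimmed lists. Shortness of $F_S$ carries the error from one time step to the next, and shortness of $f$ carries it from one successor to the next. Since the budget enters only in the last line of the algorithm, the same lists also solve the problem for every $B$.

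\appendix

\section{Proofs for Section~\ref{sec:trim}}

\subsection{Proof of Lemma~\ref{lem:exact}}

\begin{proof}
Since $\Trim Z\subseteq Z$, unrolling line~\ref{ln:attach} gives the first claim. By backward induction on $h$, starting from the empty policy, each $z_i$ is the outcome of a policy $\pi_i$ from $(h+1,i)$. By \eqref{eq:out}, the resulting candidate in line~\ref{ln:act} is the outcome of $(a,\pi_1,\dots,\pi_S)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cover}}

\begin{proof}
We use backward induction on $h$.

\paragraph{Base Case.} At time $H+1$ the only outcome is $(0,0)$, which is in the list.

\paragraph{Inductive Step.} Let $\pi=(a,\pi_1,\dots,\pi_S)$ and $\delta=(H-h)(S+1)\ell$. For each $t$, the induction hypothesis provides a $\delta$-cover $z_t\in L_{h+1}(t)$ of $z(\pi_t)$. Define
\[
w_0=(0,0),\qquad w_t=w_{t-1}\oplus_tz_t,\qquad z'=\big(c_h(s,a),r_h(s,a)\big)+w_S.
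\]
Compare this with \eqref{eq:out}. Since $F_S$ is short and every $p_t\ge0$, the pair $z'$ is a $\delta$-cover of $z(\pi)$.

We claim that $K^a_t$ contains a $t\ell$-cover of $w_t$. This holds for $t=0$. Suppose that $w\in K^a_{t-1}$ is a $(t-1)\ell$-cover of $w_{t-1}$. Then the candidate $w\oplus_tz_t$ is a $(t-1)\ell$-cover of $w_t=w_{t-1}\oplus_tz_t$, because $f$ is short in its first argument and both values change by the same amount. Now \eqref{eq:trim} gives the claim for $t$.

Taking $t=S$, some candidate in line~\ref{ln:act} is an $S\ell$-cover of $z'$. By \eqref{eq:trim}, the list $L_h(s)$ contains an $(S+1)\ell$-cover of $z'$. This pair covers $z(\pi)$ with error $\delta+(S+1)\ell=(H+1-h)(S+1)\ell$.
\end{proof}

\section{Proofs for Section~\ref{sec:bi}}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By Lemma~\ref{lem:exact}, a returned policy has exactly the listed cost and value, so its cost is at most $B+\epsilon$. If $V^*=-\infty$, either kind of answer is therefore valid. Otherwise, let $\pi^*$ be an optimal feasible policy. By Lemma~\ref{lem:cover}, the list $L_1(s_0)$ contains an $\epsilon$-cover of $z(\pi^*)$, which has cost at most $B+\epsilon$ and value at least $V^*$. Hence the algorithm returns a policy of value at least $V^*$.

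\paragraph{Time Complexity.} As $0$ is the identity of $f$, we have $F_t(y_1,\dots,y_t)=F_S(y_1,\dots,y_t,0,\dots,0)$ and $F_S(0,\dots,0)=0$. Shortness of $F_S$ then gives
\[
\norm{F_t(y_1,\dots,y_t)}\le\max_i\norm{y_i}.
\]
Together with \eqref{eq:sr} and $\norm{c_h(s,a)}\le\Delta$, this shows that policies from time $h$ satisfy $\norm{C^\pi}\le(H+1-h)\Delta$. By Lemma~\ref{lem:exact} and the same inequality, every candidate has its cost in $[-H\Delta,H\Delta]^m$. This cube meets at most
\[
N=(2H\Delta/\ell+2)^m=O\big(1+(H^2S\Delta/\epsilon)^m\big)
\]
cells. So every list has at most $N$ pairs, and an array indexed by cells computes $\Trim Z$ in time $O(|Z|+N)$. Line~\ref{ln:attach} runs at most $HS^2A$ times on at most $N^2$ candidates. Line~\ref{ln:act} runs $HS$ times on at most $AN$ candidates. The total is $O(HS^2AN^2)$, which is the stated bound.
\end{proof}

\section{Extensions}\label{app:ext}

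Theorem~\ref{thm:main} does not depend on this appendix, which applies its proof to the classical criteria.

\paragraph{Almost-Sure Constraints.} With signed costs, $0$ is not an identity for $\max$. However, our proofs use only that $F_t=\varphi_t(F_{t-1},y_t)$ for some $\varphi_t$ that is short in its first argument, and that each $F_t$ is short and vanishes at $0$. Both of the following rules qualify.
\begin{itemize}
\item For the worst-case total cost, let $\varphi_t(x,y)$ be $x$ if $p_t=0$, be $y$ if $t$ is the first state with $p_t>0$, and be $\max(x,y)$ otherwise.
\item For the anytime variant, which is the worst-case prefix sum, let $\varphi_t(x,y)$ be $x$ if $p_t=0$ and $\max(x,y)$ otherwise.
\end{itemize}
Since we use the infinity norm, different coordinates may follow different rules. Mixtures of expectation, almost-sure, and anytime almost-sure constraints are thus covered.

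\paragraph{Cost Range.} For these three criteria, the time bound holds even if $[c_{\min},c_{\max}]$ does not contain $0$. In each coordinate, the total cost from time $h$ onward lies in a fixed interval of length at most $H\Delta$, and so does the largest prefix sum. Any two policies from time $h$ therefore differ in cost by at most $H\Delta$. As $F_t$ is short, so do any two candidates in one call to $\Trim$. We can then center the cube in the time analysis at any candidate.

\paragraph{Bit Complexity.} Suppose the input is rational with common denominator $Q$. For the same three criteria, all costs and values computed at time $h$ are integer multiples of $Q^{-(H+1-h)}$, of magnitude at most $H$ times the largest input magnitude. Their bit lengths are therefore polynomial.

\paragraph{Chance Constraints.} Consider $\Pr[T>b]\le\rho$, where $T$ is the total of one cost coordinate. We use the cost augmentation of~\cite{anytime,source}. Round each immediate cost down to a multiple of $\epsilon/H$ and record the running sum in the state, which multiplies $S$ by $O(H+H^2\Delta/\epsilon)$. The rounded total $T'$ satisfies $T'\le T\le T'+\epsilon$, and $\Pr[T'>b]$ is the expectation of a $0/1$ cost charged at the last step. Impose the expectation constraint $\Pr[T'>b]\le\rho$. Every originally feasible policy satisfies it, and the returned policy has $\Pr[T>b+\epsilon]\le\Pr[T'>b]\le\rho+\epsilon$.

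\paragraph{Stochastic Policies.} Suppose each coordinate is an expectation or a (possibly anytime) almost-sure constraint. Discard the pairs of $L_1(s_0)$ that exceed $B+\epsilon$ in an almost-sure coordinate. By linear programming, find a distribution on the remaining pairs of largest mean value whose mean cost is at most $B+\epsilon$ in each expectation coordinate. Draw one policy from this distribution and follow it, or report infeasibility if no such distribution exists.

The result has at least the value of any feasible stochastic policy. Indeed, drawing that policy's action at every history in advance expresses it as a finite mixture of deterministic policies, as in Kuhn~\cite{kuhn}. Values and expected costs average over the mixture, and each policy of positive weight satisfies the almost-sure constraints. Replacing each by its $\epsilon$-cover from Lemma~\ref{lem:cover} gives a feasible solution of the linear program with no smaller value.

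\paragraph{Stochastic Costs.} For the classical criteria with finitely supported cost distributions, split each step in two. The first half plays $a$, earns the reward, and moves to a state $(s,a,c)$ recording the sampled cost. The second half charges $c$ and samples the next state. Immediate costs are now deterministic, while values and the laws of cumulative costs are preserved. For an anytime coordinate, use the worst-case total rule in the first halves, so that the empty prefix is not constrained.

\end{document}
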